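# Symmetrizable congruence representations over arbitrary commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng, Wang and Wilson proved that every congruence representation of $\mathrm{SL}_2(\mathbb Z)$ is symmetrizable. We determine all commutative rings that can replace $\mathbb Z$ in this theorem. They include every Dedekind domain, with no restriction at the prime 2, and an exceptional family of rings with non-principal local quotients. We also classify the unsymmetrizable irreducible congruence representations of the theta group, and find all odd levels at which the theorem extends to $\mathrm{Sp}_{2n}$.

## 1. Introduction

Rings are commutative with identity. Representations are finite-dimensional and unitary. Put
$$s=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad l(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad h(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},$$
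and let $U$ be the group of all $u(x)$.

A representation $\rho$ of $\mathrm{SL}_2(A)$ is a *congruence* representation if it factors through $\mathrm{SL}_2(R)$ for a finite quotient ring $R$ of $A$. It is *symmetrizable* if there is an orthonormal basis in which $\rho(s)$ is symmetric and $\rho(U)$ is diagonal. For $A=\mathbb Z$ these are the definitions of [NWW].

### Previous results

- Ng, Wang and Wilson [NWW] proved that all congruence representations of $\mathrm{SL}_2(\mathbb Z)$ are symmetrizable. Their proof runs through the Nobs–Wolfart list of irreducible representations of $\mathrm{SL}_2(\mathbb Z/p^r)$. Over other rings of residue characteristic 2, the irreducible representations are much harder to describe [HäS, HS].
- By Lemma 2.1 below, symmetrizability of an irreducible representation means that a twisted Frobenius–Schur indicator [KM] equals 1. This is known for $\mathrm{Sp}_{2n}(\mathbb F_q)$ with $q$ odd, by Gow [Go2] and Vinroot [Vi]. The analogue for $\mathrm{GL}_n(\mathbb F_q)$ is in [Go1].
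- Gupta, Lohan and Singla [GLS] recently proved that the real-valued irreducible characters of $\mathrm{GL}_2(\mathfrak o/\mathfrak p^r)$ are afforded by real representations. Here $\mathfrak o$ is the ring of integers of a local field of odd residue characteristic.
- For the theta group, Cho, Kim, Seo and You [CKSY] computed the irreducible congruence representations of dimension at most 5 in symmetric form, in order to classify super-modular data.

I know of no earlier version of the theorem of [NWW] for general rings of integers.

### New results

Call a finite local ring $(R,\mathfrak m)$ **admissible** if $\mathfrak m$ is principal, or if
$$\text{for all } a\in1+\mathfrak m,\text{ the element } a^2-1\text{ lies in every nonzero ideal of }R.\tag{$*$}$$

**Theorem A.** *For a commutative ring $A$, the following are equivalent.*

1. *Every congruence representation of $\mathrm{SL}_2(A)$ is symmetrizable.*
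2. *Every finite local quotient of $A$ is admissible.*

*When these hold, every irreducible congruence representation contains some character of $U$ with multiplicity one.*

In odd residue characteristic, $(*)$ forces $\mathfrak m$ to be principal. So (1) fails for $\mathbb Z[x]$ and for the order $\mathbb Z[3i]$, which both map onto $\mathbb Z[x]/(3,x)^2$. In residue characteristic 2, $(*)$ gives examples of every embedding dimension, such as $\mathbb F_{2^f}[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$.

**Corollary 1.**

(a) *For every Dedekind domain $A$, all congruence representations of $\mathrm{SL}_2(A)$ are symmetrizable.*

(b) *If $F\ne\mathbb Q$ is a number field with a real embedding, then every finite-dimensional unitary representation of $\mathrm{SL}_2(\mathcal O_F)$ is symmetrizable.*

**Corollary 2.** *Let $R$ be a finite ring.*

(a) *Every representation $\rho$ of $\mathrm{GL}_2(R)$ has an orthonormal basis in which $\rho(g^T)=\rho(g)^T$ for all $g$ if and only if $R$ is a principal ideal ring.*

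(b) *If $R$ is a principal ideal ring, every real-valued irreducible character of $\mathrm{GL}_2(R)$ is afforded by a real representation.*

Part (b) removes the hypothesis of odd residue characteristic from the theorem of [GLS].

The theta group is $\Gamma_\theta=\langle s,u(2)\rangle\subset\mathrm{SL}_2(\mathbb Z)$. Define symmetrizability for it using $s$ and $\langle u(2)\rangle$. We identify it with $\Gamma_0(2)=l(-1)\Gamma_\theta\, l(1)$. For a primitive Dirichlet character $\chi$ modulo $2^m$ with $m\geq4$, let $\pi_\chi$ be the representation of $\Gamma_0(2)$ induced from the character $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\chi(a)$ of $\Gamma_0(2^m)$. It has dimension $2^{m-1}$.

**Theorem B.** *The unsymmetrizable irreducible congruence representations of $\Gamma_\theta$ are exactly the $\pi_\chi\otimes\eta$, where $\chi$ is as above and $\eta$ is an irreducible congruence representation of $\mathrm{SL}_2(\mathbb Z)$ of odd level. In particular, every congruence representation of $\Gamma_\theta$ of dimension less than 8, or of level not divisible by 16, is symmetrizable. Both bounds are sharp.*

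For $\mathrm{Sp}_{2n}$, define symmetrizability using the block matrix $s$ and the group $U$ of block matrices $u(B)$ with $B=B^T$.

**Theorem C.** *Let $N$ be odd. All representations of $\mathrm{Sp}_{2n}(\mathbb Z/N)$ are symmetrizable if and only if $n=1$, or $n=2$ and $N$ is cube-free, or $N$ is square-free.*

The cases $n=1$ and $N$ square-free come from [NWW] and [Vi]. The case $\mathrm{Sp}_4(\mathbb Z/p^2)$ and the converse are the new parts. Even levels for $n\ge2$ are not treated here.

**Method.** The proof of Theorem A uses no list of representations. Its tool is Gelfand's anti-involution argument for uniqueness of Whittaker models [GG]. Such uniqueness was proved for $\mathrm{GL}_n$ and $\mathrm{SL}_n$ over $\mathfrak o/\mathfrak p^r$ by Patel and Singla [PS]. Using it to determine a Frobenius–Schur sign is an idea of Prasad [Pr].

## 2. Real structures

Let $G$ be a group with an anti-automorphism $\tau$ satisfying $\tau^2=1$, and put $\sigma(g)=\tau(g)^{-1}$. A **real structure** on $(\rho,V)$ is an antiunitary operator $J$ with
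$$J^2=1,\qquad J\rho(g)J=\rho(\sigma g).$$
An antiunitary involution is complex conjugation in a suitable orthonormal basis. So a real structure exists exactly when $\rho(\tau g)=\rho(g)^T$ in some orthonormal basis. For an irreducible representation of a finite group, this says that the $\sigma$-twisted indicator is 1 [KM].

We use three standard facts.

**(R1)** Real structures pass to direct sums and tensor products. They also pass to representations induced from $\sigma$-stable subgroups of finite index, by $f\mapsto J\circ f\circ\sigma$.

**(R2)** A real structure is the same as an extension of $\rho$ to $G\rtimes\langle\sigma\rangle$, with $\langle\sigma\rangle$ of order two, in which the coset $G\sigma$ acts antiunitarily. Its existence is therefore unaffected if we replace $\sigma$ by another involution in that coset.

**(R3)** A representation with a real structure has a $\tau$-invariant character. Hence, if all representations of a finite group have real structures, every $g$ is conjugate to $\tau g$.

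**Lemma 2.1.** *Suppose $G$ is generated by an element $s$ and an abelian subgroup $U$, and $\tau$ fixes $s$ and every element of $U$. Then $\rho$ has a real structure if and only if there is an orthonormal basis in which $\rho(s)$ is symmetric and $\rho(U)$ is diagonal.*

*Proof.* In such a basis, the anti-homomorphisms $g\mapsto\rho(\tau g)$ and $g\mapsto\rho(g)^T$ agree on generators, so they are equal.

Conversely, let $J$ be a real structure and let $V_\psi$ be the eigenspace of a character $\psi$ of $U$. For $v\in V_\psi$ and $u\in U$,
$$\rho(u)Jv=J\rho(u^{-1})v=\psi(u)Jv.$$
So $J$ preserves each $V_\psi$. Choose a $J$-fixed orthonormal basis in each. In the resulting basis, $\rho(s)^T=\rho(\tau s)=\rho(s)$. ∎

**Lemma 2.2.** *Let $G$ be finite, and let $U$ be an abelian subgroup fixed pointwise by $\tau$. Let $(\rho,V)$ be irreducible, and let $P$ be the orthogonal projection onto a nonzero $U$-eigenspace $V_\psi$. Suppose that, for all $g\in G$,*
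$$P\rho(g)P=P\rho(\tau g)P.\tag{1}$$
*Then $\dim V_\psi=1$ and $\rho$ has a real structure.*

*Proof.* We have $P=\rho(e)$ for an idempotent $e\in\mathbb C[U]$. Extend $\tau$ linearly to $\mathbb C[G]$, so that $\tau e=e$. By linearity, (1) holds on $\mathbb C[G]$. Applying it to $geg'$ shows that $P\rho(g)P$ and $P\rho(g')P$ commute. These operators span $\mathrm{End}(V_\psi)$ by irreducibility, so $\dim V_\psi=1$.

Let $v\in V_\psi$ be a unit vector and put $\varphi(g)=\langle\rho(g)v,v\rangle$. Then $\varphi\circ\tau=\varphi$ by (1), and so
$$\langle\rho(\sigma g)v,\rho(\sigma g')v\rangle=\varphi(\tau(g^{-1}g'))=\langle\rho(g')v,\rho(g)v\rangle .$$
Hence $J\big(\sum c_g\rho(g)v\big)=\sum\overline{c_g}\,\rho(\sigma g)v$ is a well-defined antiunitary operator on $V$. It is a real structure. ∎

The validity of (1) for an element $g$ depends only on the double coset $UgU$. In particular, (1) holds whenever $UgU$ contains a $\tau$-fixed element.

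For $2\times2$ matrices we always take
$$\tau\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}d&b\\c&a\end{pmatrix}.$$
This fixes $s$, $u(x)$ and $l(x)$, and inverts $h(a)$. On $\mathrm{SL}_2$, the automorphism $\sigma$ is conjugation by $j=\mathrm{diag}(1,-1)$. We will also use the identity
$$u(x)\,l(y)=l(y/a)\,h(a)\,u(x/a)\qquad\text{when } a=1+xy\text{ is a unit}.\tag{2}$$

## 3. The local theorem

We treat all groups between $\mathrm{SL}_2$ and $\mathrm{GL}_2$ at once. Let $(R,\mathfrak m)$ be a finite local ring and $D$ a subgroup of $R^\times$. Put
$$G=\{g\in\mathrm{GL}_2(R):\det g\in D\},$$
$$\Delta=\{a-d:\ a,d\in R^\times,\ ad\in D,\ a\equiv d \bmod \mathfrak m\}.$$

**Theorem 3.1.** *The following are equivalent.*

(i) *Every representation of $G$ has a real structure.*

(ii) *Every $g\in G$ is conjugate in $G$ to $\tau g$.*

(iii) *Either $\mathfrak m$ is principal, or $\Delta$ is contained in every nonzero ideal of $R$.*

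*When these hold, every irreducible representation of $G$ contains a character of $U$ with multiplicity one.*

For $D=1$ we have $d=a^{-1}$, and $a\equiv d$ means $\pm a\in1+\mathfrak m$. So (iii) is admissibility. For $D=R^\times$ we have $\Delta=\mathfrak m$, and (iii) says that $\mathfrak m$ is principal.

We need the following standard duality.

**Lemma 3.2.** *Suppose a finite local ring has a unique minimal nonzero ideal. If $I$ is an ideal and $y\notin I$, then $y\,\mathrm{Ann}(I)\neq0$.*

*Proof.* Choose an additive character $\psi$ that is nontrivial on the minimal ideal, and hence on every nonzero ideal. The pairing $(x,z)\mapsto\psi(xz)$ is perfect, and the orthogonal complement of any ideal is its annihilator. Thus $\mathrm{Ann}(\mathrm{Ann}(I))=I$. ∎

The implication (i)⇒(ii) is (R3).

### Proof of (ii)⇒(iii)

Assume $\mathfrak m$ is not principal, and let $w=a-d$ be a nonzero element of $\Delta$.

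For $b\in R$, put $g=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ and choose $k\in G$ with $kg=\tau(g)k$. The upper left entries give $k_{11}w=k_{21}b$. One of $k_{11},k_{21}$ is a unit, so $w\in(b)$ or $b\in(w)$. An element of $(w)$ outside $\mathfrak mw$ generates $(w)$. Therefore
$$b\notin\mathfrak mw\ \Longrightarrow\ w\in(b).\tag{3}$$
As $w\notin\mathfrak mw$, the ring $R/\mathfrak mw$ has a unique minimal nonzero ideal, generated by $w$.

Let $x\in\mathfrak m$. Since $\mathfrak mw\subset\mathfrak m^2$ and $\mathfrak m$ is not principal, Nakayama's lemma gives an element $y\in\mathfrak m$ outside $(x)+\mathfrak mw$. By Lemma 3.2 applied to $R/\mathfrak mw$, there is $z\in R$ with $zx\in\mathfrak mw$ and $zy\notin\mathfrak mw$. By (3), $w=tzy$ for some $t$. Hence
$$xw=ty(zx)\in\mathfrak m^2w.$$

Thus $\mathfrak mw=\mathfrak m^2w$, and Nakayama's lemma gives $\mathfrak mw=0$. Now (3) says that $w$ lies in every nonzero ideal. ∎

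### Proof of (iii)⇒(i) and of the last assertion

We use induction on $|R|$. Let $S=\mathrm{Ann}(\mathfrak m)$. This ideal is nonzero, and equals $R$ if $R$ is a field. By (iii), at least one of the following holds:

(α) $R$ has a unique minimal nonzero ideal, which is necessarily $S$;

(β) $\Delta=\{0\}$.

Let $\rho$ be irreducible.

**Case 1: $\rho$ is nontrivial on $u(S)$.** Choose a character $\psi$ of $U\cong R$ that occurs in $\rho$ and is nontrivial on $S$. By Lemma 2.2, it suffices to verify (1) for each $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$.

If $a-d=cx$ for some $x$, then $gu(x)$ is $\tau$-fixed and (1) holds.

Suppose instead that $a-d\notin(c)$. Then $c\in\mathfrak m$, so $a$ and $d$ are units. We claim that
$$(a-d)\,\mathrm{Ann}(c)\supset S.\tag{4}$$
Under (α), this follows from Lemma 3.2. Under (β), put $d'=d-bc/a$, so that $ad'=\det g\in D$. If $a\equiv d\bmod\mathfrak m$, then $a-d'\in\Delta$. This gives $a=d'$ and $a-d\in(c)$, a contradiction. So $a-d$ is a unit, and (4) follows from $\mathrm{Ann}(c)\supset S$.

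By (4), there is $x\in\mathrm{Ann}(c)$ with $\psi(ax)\ne\psi(dx)$. Since $cx=0$, direct multiplication gives
$$g\,u(dx)=u(ax)\,g.$$
It follows that $P\rho(g)P=0$. The same argument applies to $\tau g$, so both sides of (1) vanish.

**Case 2: $\rho$ is trivial on $u(S)$.** Let $K$ be the group of elements of $G$ congruent to 1 modulo $S$, and put $K_1=K\cap\mathrm{SL}_2(R)$.

We first show that $\rho(K_1)=1$. Conjugating by $s$ shows that $\rho$ is trivial on $l(S)$. If $R$ is a field, this suffices. Otherwise $S\subset\mathfrak m$, and (2) with $x=1$ and $y\in S$ shows that $\rho$ is trivial on $h(1+S)$. Then $\rho$ is trivial on $K_1=l(S)\,h(1+S)\,u(S)$.

Since $[G,K]\subset K_1$, Schur's lemma shows that $K$ acts by a character of $K/K_1\cong\det K$. Extend it to a character $\mu$ of $R^\times$. Then
$$\rho=\rho'\otimes(\mu\circ\det),$$
where $\rho'$ is trivial on $K$. The character $\mu\circ\det$ is $\tau$-invariant and trivial on $U$, so it is enough to treat $\rho'$.

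If $R$ is a field, $\rho'$ is trivial. Otherwise $G/K$ is the group attached to $R/S$ and the image of $D$. This pair satisfies (iii). Indeed, a principal maximal ideal stays principal. In the other case of (iii) we have $\Delta\subset S$, and the new set $\Delta$ is the image of the old one, so it is zero. Induction finishes the proof. ∎

## 4. Proofs of Theorem A and the corollaries

**Proof of Theorem A.** A finite quotient $R$ of $A$ is a product of finite local quotients $R_i$. The group $\mathrm{SL}_2(R)=\prod\mathrm{SL}_2(R_i)$ is generated by elementary matrices, and hence by $s$ and $U$. So $\mathrm{SL}_2(A)\to\mathrm{SL}_2(R)$ is onto, and Lemma 2.1 identifies symmetrizability with the existence of a real structure.

Thus (1) implies (2), by Theorem 3.1 with $D=1$. Conversely, each irreducible representation of $\mathrm{SL}_2(R)$ is an outer tensor product of irreducible representations of the groups $\mathrm{SL}_2(R_i)$. Assuming (2), Theorem 3.1 and (R1) give (1) and the multiplicity assertion. ∎

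**Proof of Corollary 1.** Finite quotients of a Dedekind domain are principal ideal rings. This gives (a).

For (b), note that $\mathcal O_F$ has a unit $\varepsilon$ of infinite order. Conjugation by $h(\varepsilon)$ permutes the finitely many characters of $U$ occurring in $\rho$, so some $h(\varepsilon^k)$ with $k\geq1$ fixes them all. Hence $\rho$ is trivial on $u(\mathfrak q)$, where $\mathfrak q=(\varepsilon^{2k}-1)\ne0$.

Serre [Se, Théorème 2] proved that, for these fields and every nonzero ideal $\mathfrak q$, the normal closure of $u(\mathfrak q)$ in $\mathrm{SL}_2(\mathcal O_F)$ is the principal congruence subgroup of level $\mathfrak q$. So $\rho$ is a congruence representation, and (a) applies. ∎

**Proof of Corollary 2.** With $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we have $\tau g=wg^Tw$. The element $w\sigma$ is an involution acting by $g\mapsto(g^T)^{-1}$. So (a) follows from (R2) and Theorem 3.1, applied to each local factor with $D$ the full unit group.

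For (b), let $\rho$ be irreducible with real character. There is an antiunitary operator $C$ commuting with $\rho$ such that $C^2=\pm1$, and we must show that the sign is $+$. By Theorem 3.1, some $U$-eigenspace $V_\psi$ is a line. Both $C$ and $\rho(j)$ interchange $V_\psi$ and $V_{\bar\psi}$, so $C\rho(j)$ preserves this line. An antiunitary operator on a line has square 1. Since $(C\rho(j))^2=C^2$, we get $C^2=1$. ∎

## 5. The theta group: proof of Theorem B

By Lemma 2.1, we must decide which irreducible congruence representations have real structures. The identification with $\Gamma_0(2)$ replaces $j$ by $l(-1)\,j\,l(1)=l(-2)j$. By (R2), we may therefore work on $\Gamma_0(2)$ with the usual $\sigma$ and $\tau$.

Let $\mathbb Z_2$ be the 2-adic integers, with valuation $v$. Let $I_m\subset\mathrm{SL}_2(\mathbb Z_2)$ be the subgroup whose lower left entries are divisible by $2^m$, and put $I=I_1$. By the Chinese remainder theorem, the irreducible congruence representations of $\Gamma_0(2)$ are the $\rho\otimes\eta$, with $\rho$ a continuous irreducible representation of $I$ and $\eta$ irreducible of odd level. Each $\eta$ has a real structure by Theorem A.

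Write $l'(y)=l(2y)$. Every element of $I$ has the form $l'(y)h(a)u(x)$.

### The representations $\pi_\chi$ are irreducible and give counterexamples

We have $\pi_\chi=\mathrm{Ind}_{I_m}^I\chi$. Each nontrivial double coset of $I_m$ contains some $l'(y)$ with $v(y)\le m-2$. Put $x=2^{m-2}/y$ and $a=1+2^{m-1}$. By (2),
$$l'(y)^{-1}u(x)\,l'(y)=l'(y/a-y)\,h(a)\,u(x/a)\in I_m.$$
The inducing character is $\chi(a)=-1$ on this element and is $1$ on $u(x)$. By Mackey's criterion, $\pi_\chi$ is irreducible.

Let $a_0=1+2^{m-2}$. Since $m\ge4$, we have $a_0^2\equiv1+2^{m-1}\pmod{2^m}$, so $\chi(a_0)=\pm i$. Moreover,
$$h(a_0)\,l'(y)=l'(a_0^{-2}y)\,h(a_0),\qquad a_0^{-2}y\equiv y\pmod{2^{m-1}}.$$
Hence $h(a_0)$ acts on $\pi_\chi$ as the scalar $\pm i$, while $\tau h(a_0)=h(a_0)^{-1}$ acts as $\mp i$. By (R3), $\pi_\chi\otimes\eta$ has no real structure. Its dimension is at least 8, and its level is divisible by 16. Taking $m=4$ and $\eta$ trivial gives dimension 8 and level 16.

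### Every other $\rho$ has a real structure

Let $n\ge0$ be minimal such that $\rho$ is trivial on $u(2^n\mathbb Z_2)$ and $l'(2^n\mathbb Z_2)$. By (2) with $x=1$, it is also trivial on $h(1+2^{n+1}\mathbb Z_2)$. If $n=0$ then $\rho$ is trivial, so assume $n\ge1$.

The operator $z=\rho(h(1+2^n))$ commutes with the images of all $u(x)$, $l'(y)$ and $h(a)$, and has square 1. So $z=\pm1$. By (2), the operators $\rho(u(x))$ and $\rho(l'(y))$
$$\text{commute if } v(xy)\ge n,\qquad\text{and have commutator } z\text{ if } v(xy)=n-1.\tag{5}$$

**Case 1: $n\le2$ or $z=1$.** Squares of units are $1$ modulo 8. So in this case $\rho(h(a^2))=1$ whenever $a^2\equiv1\pmod{2^n}$.

The automorphism
$$\begin{pmatrix}a&b\\2c&d\end{pmatrix}\mapsto\begin{pmatrix}d&c\\2b&a\end{pmatrix}$$
of $I$ commutes with $\tau$, interchanges $u$ and $l'$, and inverts each $h(a)$. Applying it if necessary, we may assume that $\rho$ contains a character $\psi$ of $U\cong\mathbb Z_2$ with $\psi(2^{n-1})=-1$.

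It suffices to verify (1) for $g=l'(y)h(a)$. If $a^2-1\in(2y)$, then $gU$ contains a $\tau$-fixed element. Otherwise $k=v(a^2-1)$ is finite and $3\le k\le v(y)$. There are two possibilities.

- If $k\ge n$, then $\rho(g)=\rho(h(a))=\rho(h(a^{-1}))=\rho(\tau g)$.
- If $k<n$, then $n\geq4$, so $z=1$. Put $x=2^{n-1-k}$. By (5), $\rho(u(x)g)=\rho(g\,u(a^{-2}x))$. Since $\psi(x-a^{-2}x)=-1$, we get $P\rho(g)P=0$. The same argument applies to $\tau g=l'(a^2y)h(a^{-1})$.

Lemma 2.2, applied to a finite congruence quotient of $I$, gives a real structure.

**Case 2: $n\ge3$ and $z=-1$.** Suppose $1\le f\le n$ and the fixed space $W$ of $u(2^f)$ is nonzero. Then $u(2^{f-1})$ acts on $W$ with square 1. By (5), $l'(2^{n-f})$ preserves $W$ and anticommutes with it. So $u(2^{f-1})$ has a nonzero fixed vector. Descending from $f=n$, we find that $U$ has nonzero fixed vectors.

Choose such a vector that is also an eigenvector for all $h(a)$. Its character $\chi$ has conductor $2^m$, where $m=n+1\ge4$. The vector is fixed by $l'(2^n\mathbb Z_2)$, so $I_m$ acts on it by $\chi$. By Frobenius reciprocity and irreducibility, $\rho\cong\pi_\chi$. ∎

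## 6. Higher genus: proof of Theorem C

Here $\sigma$ is conjugation by $j=\mathrm{diag}(1_n,-1_n)$. The group $\mathrm{Sp}_{2n}(\mathbb Z/N)$ is generated by $s$ and $U$, so Lemma 2.1 applies. By the Chinese remainder theorem and (R1), we may assume that $N$ is a power of an odd prime $p$.

The case $n=1$ follows from Theorem A. Vinroot [Vi] proved that every irreducible representation of $\mathrm{Sp}_{2n}(\mathbb F_p)$ has $\sigma$-twisted indicator 1, which settles $N=p$. It remains to give counterexamples for $n\ge3$, $N=p^2$ and for $n=2$, $N=p^3$, and to treat $\mathrm{Sp}_4(\mathbb Z/p^2)$. Counterexamples at higher powers of $p$ then follow by inflation.

### Counterexamples

By (R3), it suffices to find a symplectic matrix $\gamma$ that is not conjugate to $\gamma^{-1}$ in $\mathrm{GL}_{2n}(\mathbb Z/N)$.

**The case $n\ge3$, $N=p^2$.** Define $Y$ on $(\mathbb Z/p^2)^3$ by
$$Ye_1=0,\qquad Ye_2=e_1,\qquad Ye_3=pe_2+pe_3.$$
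Then $\operatorname{im}Y^2=\langle pe_1\rangle=p\operatorname{im}Y$. On the other hand, $\operatorname{im}(Y^T)^2=\langle pe_3\rangle$ and $p\operatorname{im}Y^T=\langle pe_2\rangle$. So $M=1+Y$ is not similar to $M^T$. Since $\det M=1+p$, it is not similar to $M^{-1}$ either.

By Theorem 3.1, invertible matrices of size at most 2 over $\mathbb Z/p^2$ are similar to their transposes. Hence $M$ is indecomposable. Take
$$\gamma=\mathrm{diag}\big(M,\,1_{n-3},\,(M^T)^{-1},\,1_{n-3}\big).$$
The indecomposable summand $M$ of $\gamma$ does not occur in $\gamma^{-1}$. By the Krull–Schmidt theorem, $\gamma$ and $\gamma^{-1}$ are not similar.

**The case $n=2$, $N=p^3$.** In the standard symplectic basis $e_1,e_2,f_1,f_2$, let
$$X=\begin{pmatrix}p&0&0&1\\0&-p&1&0\\p^2&0&-p&0\\0&0&0&p\end{pmatrix}\in\mathfrak{sp}_4(\mathbb Z/p^3).$$
We compute
$$(X+p)^2e_1=4p^2e_1+p^2e_2,\qquad p(X+p)^2f_2=4p^2e_1.$$
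So $\operatorname{im}(X+p)^2$ contains $\operatorname{im}(p^2X)=\langle p^2e_1,p^2e_2\rangle$. But $\operatorname{im}(X-p)^2\subset\langle e_2,f_1\rangle$ does not contain it. Thus $X$ is not similar to $-X$.

Since $X$ is nilpotent, the Cayley transform $\gamma=(1+X)(1-X)^{-1}$ is defined and symplectic. We have $X=(\gamma-1)(\gamma+1)^{-1}$, and $\gamma^{-1}$ corresponds to $-X$. So $\gamma$ is not similar to $\gamma^{-1}$.

### The group $\mathrm{Sp}_4(\mathbb Z/p^2)$

Fix a nontrivial character $\psi$ of $\mathbb F_p$. Call a linear map *antisymplectic* if it negates the symplectic form.

**Lemma 6.1.** *Let $X\in\mathfrak{sp}_4(\mathbb F_p)$, with centralizer $C$ in $\mathrm{Sp}_4(\mathbb F_p)$. There is an antisymplectic involution $\iota$ with $\iota X\iota=-X$ such that every irreducible representation of $C$ has a real structure for conjugation by $\iota$.*

*Proof.* The case $X=0$ is Vinroot's theorem. In general, the eigenvalues $\alpha$ and $-\alpha$ have the same Jordan type, and nilpotent Jordan blocks of any odd size occur with even multiplicity. So the following cases cover all $X\neq0$.

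*(a) $X$ has a cyclic vector $v$.* Put $\iota(f(X)v)=f(-X)v$. This is well defined because the characteristic polynomial is even. It is antisymplectic because the adjoint of $f(X)$ is $f(-X)$. The group $C=\{f(X):f(X)f(-X)=1\}$ is abelian and is inverted by $\iota$, as required.

*(b) $X=X_1\oplus0$ on two orthogonal planes, with $X_1$ invertible.* Then $C=C(X_1)\times\mathrm{SL}_2(\mathbb F_p)$. Apply the argument of (a) to $X_1$, and Theorem A to the second factor.

*(c) $X^2=\delta\in\mathbb F_p^\times$.* Let $E=\mathbb F_p[x]/(x^2-\delta)$, with conjugation $\bar x=-x$. The symplectic space is free of rank 2 over $E$, and its form is the trace of a nondegenerate skew-hermitian form. Such a form is unique up to isometry, so we may take its matrix to be $s$. Then
$$C=\{g\in\mathrm{GL}_2(E):\bar g=g/\det g\}.$$
Put $\iota(v)=\mathrm{diag}(1,-1)\bar v$. Then $\iota g\iota=\tau(g)^{-1}$, with $\tau$ the $2\times2$ anti-involution of Section 2.

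By Hilbert 90, we can write $\det g=\lambda/\bar\lambda$ with $\lambda\in E^\times$. Then $g=\lambda g_0$ with $g_0\in\mathrm{GL}_2(\mathbb F_p)$. The double coset calculation in Case 1 of Theorem 3.1 is unaffected by the scalar $\lambda$. It gives a real structure on every irreducible representation that is nontrivial on $u(\mathbb F_p)$. The other irreducible representations are trivial on $\mathrm{SL}_2(\mathbb F_p)=\ker(\det|_C)$, so they are $\tau$-invariant linear characters.

*(d) $X^2=0$ and $X$ has rank 2.* We may assume $X=\left(\begin{smallmatrix}0&B\\0&0\end{smallmatrix}\right)$ with $B$ symmetric and invertible. Then $C=O\ltimes U$, where $O=\{A:ABA^T=B\}$ is dihedral. Take $\iota=j$, which centralizes $O$ and inverts $U$.

The characters of $U$ are $\theta(u(Z))=\psi(\operatorname{tr}YZ)$ with $Y$ symmetric. The stabilizer $H\subset O$ of $\theta$ commutes with $BY$. If $BY$ is scalar, then $H=O$. Otherwise each $A\in H$ is a polynomial in $BY$, which gives $AB=BA^T$ and hence $A^2=1$.

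In both cases every irreducible representation $\eta$ of $H$ is real, so $\eta\otimes\theta$ has a real structure. The irreducible representations of $C$ are induced from these representations of the groups $H\ltimes U$, and (R1) applies.

*(e) $X$ has rank 1.* We may take $X$ as in (d), with $B=\mathrm{diag}(c,0)$, and $\iota=j$. Then $C=\{\pm1\}\times C_1$, where $C_1=\mathrm{SL}_2(\mathbb F_p)\ltimes H$ is the stabilizer of $e_1$. Here $H$ is a Heisenberg group of order $p^3$, with centre $Z$. The involution $j$ acts on $\mathrm{SL}_2(\mathbb F_p)$ by the usual $\sigma$. On $H/Z=\mathbb F_p^2$ it fixes one coordinate line and negates the other.

The irreducible representations of $C_1$ are of three kinds.

- Those trivial on $H$ are covered by Theorem A.
- Those nontrivial on $Z$ have the form $\omega\otimes\eta$, with $\eta$ trivial on $H$ and $\omega$ a Heisenberg–Weil representation on functions on $\mathbb F_p$ [Gé]. In this model $U$ acts diagonally, and the element $s$ of the $\mathrm{SL}_2$ factor acts by a multiple of the symmetric Fourier matrix. These elements generate $C_1$, so Lemma 2.1 gives a real structure on $\omega$, and hence on $\omega\otimes\eta$.
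- The rest lie over the single orbit of nontrivial characters of $H/Z$. Choose such a character that is trivial on the $j$-fixed line. Its stabilizer $L$ in $\mathrm{SL}_2(\mathbb F_p)$ is a triangular unipotent group, which $j$ inverts. The representations are thus induced from linear characters of $L\ltimes H$ that are inverted by $j$, and (R1) applies. ∎

Now let $G=\mathrm{Sp}_4(\mathbb Z/p^2)$, and let $K$ be the kernel of reduction modulo $p$. The characters of $K$ are
$$\psi_X(1+pY)=\psi(\operatorname{tr}XY),\qquad X\in\mathfrak{sp}_4(\mathbb F_p).$$
The stabilizer $G_X$ of $\psi_X$ is the preimage of the centralizer $C$ of $X$. The next fact is known (see [SV]), and we include a proof.

**Lemma 6.2.** *The character $\psi_X$ extends to a linear character of $G_X$.*

*Proof.* Let $Q$ be a Sylow $p$-subgroup of $C$, with fixed space $F\subset\mathbb F_p^4$. If $Q\ne1$, then $F^\perp$ is nonzero and contains a nonzero $Q$-fixed vector. So $W=F\cap F^\perp$ is nonzero, isotropic and $X$-stable. Repeating this on $W^\perp/W$ gives a parabolic subgroup whose Lie algebra contains $X$ and whose unipotent radical $\mathcal N$ contains $Q$. After conjugation we may assume that this parabolic is standard.

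Let $\tilde Q$ be the preimage of $Q$ in $\mathcal N(\mathbb Z/p^2)$. Since $\operatorname{tr}XY=0$ for $Y\in\operatorname{Lie}\mathcal N$, the character $\psi_X$ is trivial on $\tilde Q\cap K$. So $qk\mapsto\psi_X(k)$ is a linear character of $\tilde QK$.

Induce it to $G_X$ and take the determinant. The result restricts on $K$ to $\psi_X^{[C:Q]}$. Since $[C:Q]$ is prime to $p$, a suitable power extends $\psi_X$. ∎

As $|K|$ is odd, the involution of Lemma 6.1 lifts to an involution $\iota\in Gj$. It normalizes $G_X$ and inverts $\psi_X$. By Lemma 6.2, there is a linear character $\mu$ of $G_X$ extending $\psi_X^{(p+1)/2}$. Put
$$\lambda(g)=\mu(g)\,\mu(\iota g\iota)^{-1}.$$
Then $\lambda$ extends $\psi_X$ and is inverted by $\iota$.

By Clifford theory, every irreducible representation of $G$ has the form $\mathrm{Ind}_{G_X}^G(\lambda\otimes\eta)$ for some $X$ and some irreducible representation $\eta$ of $C$. By Lemma 6.1 and (R1), it has a real structure for $\iota$. By (R2), it has one for $j$. This proves Theorem C. ∎
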